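\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asser}[theorem]{Assertion}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title{Metastability of Markov chains with a gap in the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(t)$ be a reversible Markov chain on a finite set, and let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of minus its generator. We prove that the chain has $k$ metastable wells if and only if $\epsilon=\lambda_k/\lambda_{k+1}$ is small, with constants which depend neither on the chain nor on $k$. The wells can be chosen so that the $k$-state chain defined by their capacities reproduces each of the $k$ lowest eigenvalues with a relative error $O(\sqrt\epsilon)$, which is optimal. This chain also describes the motion among the wells, in $L^2$, uniformly in time. For non-reversible chains, the existence of wells is characterized by a gap between singular values.
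\end{abstract}

\maketitle

\section{Introduction}

Landim, Misturini and Tsunoda \cite{lmt} used the method of Beltr\'an and Landim \cite{bl2,bl9} to show that a reversible random walk in a Morse potential reduces to a finite electrical network. The vertices of the network are the wells, and its conductances are obtained from capacities. Later work has treated non-reversible walks \cite{ls}, degenerate saddles \cite{ajv} and countably many metastable states \cite{kl}. General criteria, such as those of \cite{begk,bl9,bg,ss,lms}, start from a given family of wells.

For a complex network no such family is given, and the number of wells may be enormous. The introduction of \cite{lmt} points out the resulting problem: one has to decide which states to keep and which to merge. We ask here when a Markov chain can be reduced to $k$ wells, and how accurate the reduction is.

The expected answer is old: there should be $k$ eigenvalues much smaller than all the others. This principle goes back to Davies \cite{d} and to Gaveau and Schulman \cite{gs}. It is used to identify molecular conformations \cite{dhfs}, and to define the states of a glass \cite{bk}, where $k$ grows exponentially with the volume. That wells produce small eigenvalues is well understood \cite{begk}. The converse is known for fixed $k$, but, as far as we know, only with hypotheses or errors which deteriorate as $k$ grows.

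Our first main result, Theorem \ref{t1}, removes this dependence. If $\lambda_{k+1}\ge 10^8\lambda_k$, then there are $k$ wells, each of which is left at rate at most $25\lambda_k$, while all other degrees of freedom relax at a rate close to $\lambda_{k+1}$. Nothing is assumed on the number of states, on $k$, or on the weights of the wells.

The second main result, Theorems \ref{t2}--\ref{t4}, is that the network description of \cite{lmt} follows from the spectral hypothesis alone. For suitable wells, the network gives all capacities between unions of wells, and all the $k$ lowest eigenvalues, with a \emph{relative} error of order $(\lambda_k/\lambda_{k+1})^{1/2}$. This holds however many time scales these eigenvalues span. The network also gives the time correlations and the law of the exit from each well. Rough spectral bounds therefore imply sharp relations, and this applies to every continuous potential (Proposition \ref{p0}). Theorem \ref{t5} characterizes the existence of wells without reversibility.

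The closest results with a quantified dependence on $k$ come from spectral graph theory. Without assuming a gap, Lee, Oveis Gharan and Trevisan \cite{lot} construct $k$ disjointly supported functions with Rayleigh quotients at most ${\rm poly}(k)\lambda_k$; see also Miclo \cite{m}. Under a gap of order $(\log k)^2$ between $\lambda_k$ and $\lambda_{(1+\delta)k}$, they obtain most of the $k$ sets with no loss in $k$. The partition theorem of \cite{ot} requires a gap polynomial in $k$, and the analyses of spectral clustering in \cite{psz,ms} assume that a good partition exists. Kun's decomposition into expanders \cite{kun} is uniform in the number of pieces, but allows a small fraction of the graph to be modified. In the theory of Markov state models, the eigenvalue error is bounded in terms of the projection error of given core sets \cite{dss}.

Kitaev \cite{kit} proved a dimension-free structure theorem for almost idempotent quantum channels. For Markov matrices, his hypothesis is a total variation bound from every starting point, which a gap in the spectrum does not provide. We borrow from him the plan of alternately enlarging an approximate structure and reducing its error. His proof rests on an approximate algebra, which is not available in $L^2$. We use instead truncations and the Knaster--Kuratowski--Mazurkiewicz lemma, which turns an estimate on average over the wells into an estimate for each well. The relative errors come from a monotonicity formula for the energy inside a well. Its proof combines killing at an intermediate rate, an idea of Bianchi and Gaudilli\`ere \cite{bg}, with the classical arguments behind the inequalities of Hardy and Picone.

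Our dynamical statements are $L^2$ estimates, or start from the equilibrium of a well. In contrast with \cite{lmt}, we make no claim about each individual starting point.

\section{Notation and Results}

Let $X(t)$ be an irreducible continuous-time Markov chain on a finite set $\Xi$, with rates $R(x,y)$, generator $L$, semigroup $P_t$ and stationary probability $\mu$. Norms and scalar products of functions on $\Xi$ are those of $L^2(\mu)$, and operators carry the operator norm. Except in Theorem \ref{t5}, the chain is reversible. Its Dirichlet form is
\[
D(f)=\langle f,-Lf\rangle=\sum_{\{x,y\}}c(x,y)[f(y)-f(x)]^2,\qquad c(x,y)=\mu(x)R(x,y).
\]
The capacity $\Cap(A,B)$ is the minimum of $D(f)$ over the functions equal to $1$ on $A$ and to $0$ on $B$.

Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-L$. Fix $2\le k<|\Xi|$, and set
\[
\epsilon=\lambda_k/\lambda_{k+1},\qquad S=\{1,\dots,k\}.
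\]
Let $V$ be the span of the first $k$ eigenfunctions and $\Pi$ the orthogonal projection on $V$. Throughout, $C$ is a \emph{universal} constant which may change from line to line.

\smallskip\noindent{\bf A. The wells.}
A \emph{family of wells} is a collection $\mc E=(\mc E^a)_{a\in S}$ of disjoint nonempty subsets of $\Xi$. Write
\[
\mc E(A)=\bigcup_{a\in A}\mc E^a,\quad \breve{\mc E}^a=\mc E(S\setminus\{a\}),\quad \Delta=\Xi\setminus\mc E(S),\quad \mu_a=\mu(\,\cdot\,|\,\mc E^a).
\]
Let $Q_{\mc E}f=\sum_a\mu_a(f)\one_{\mc E^a}$ be the orthogonal projection on the span of the indicators of the wells. Define
\[
\alpha(\mc E)=\max_{a\in S}\frac{\Cap(\mc E^a,\breve{\mc E}^a)}{\mu(\mc E^a)},\qquad
\gamma(\mc E)=\min_{f\ne0,\ Q_{\mc E}f=0}\frac{D(f)}{\|f\|^2}.
\]
The first quantity is the largest rate of escape from a well. The second is the slowest relaxation rate of a function with mean zero on each well; this includes the functions supported in $\Delta$. The family is metastable when $\alpha(\mc E)\ll\gamma(\mc E)$.

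\begin{theorem}\label{t1}
Every family of wells satisfies $\lambda_k\le2\alpha(\mc E)$ and $\gamma(\mc E)\le\lambda_{k+1}$. Conversely, if $\epsilon\le10^{-8}$, there is a family of wells $\mc G$ such that
\[
\alpha(\mc G)\le25\lambda_k,\qquad \gamma(\mc G)\ge(1-100\epsilon)\lambda_{k+1},\qquad \|\Pi-Q_{\mc G}\|\le10\sqrt\epsilon.
\]
\end{theorem}

Thus $\min_{\mc E}\alpha(\mc E)/\gamma(\mc E)$ lies between $\epsilon/2$ and $26\epsilon$ as soon as either this minimum or $\epsilon$ is small. The proof also gives a higher-order Cheeger inequality with no dependence on $k$.

\begin{corollary}\label{c1}
If $\sum_yR(x,y)\le1$ for all $x$ and $\epsilon\le10^{-8}$, there are $k$ disjoint nonempty sets $A$ such that $\sum_{x\in A,\,y\notin A}c(x,y)\le\sqrt{12\lambda_k}\,\mu(A)$.
\end{corollary}

\smallskip\noindent{\bf B. The network associated to the wells.}
Let $R^{\rm T}$ be the rates of the trace of $X(t)$ on $\mc E(S)$, that is, of the chain obtained by deleting the time spent in $\Delta$. As in \cite{bl2,lmt}, set, for $a\neq b$,
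\[
\bs\mu(a)=\mu(\mc E^a),\qquad \bs c(a,b)=\sum_{x\in\mc E^a,\,y\in\mc E^b}\mu(x)R^{\rm T}(x,y),\qquad \bs r(a,b)=\frac{\bs c(a,b)}{\bs\mu(a)}.
\]
The \emph{reduced chain} $\bs X(t)$ is the chain on $S$ with rates $\bs r$. It is reversible for $\bs\mu$. Its Dirichlet form, capacities, eigenvalues and semigroup are denoted by $\bs D$, $\Cap_{\bb G}$, $\bs\lambda_j$ and $\bs P_t$. Functions on $S$ carry the norm of $L^2(\bs\mu)$.

For $\bs f:S\to\bb R$, let $J\bs f=\sum_a\bs f(a)\one_{\mc E^a}$. Then $J$ is an isometry, $(J^*g)(a)=\mu_a(g)$ and $JJ^*=Q_{\mc E}$. Let $H\bs f$ be the function equal to $J\bs f$ on the wells and harmonic in $\Delta$. The Dirichlet form of the trace is that of the harmonic extension \cite[Section 6]{bl2}, so that
\begin{equation}\label{e1}
\bs D(\bs f)=\sum_{\{a,b\}}\bs c(a,b)[\bs f(b)-\bs f(a)]^2=D(H\bs f).
\end{equation}
In particular $\bs D(\one_A)=\Cap(\mc E(A),\mc E(S\setminus A))$. These capacities determine the network, because $2\bs c(a,b)=\bs D(\one_{\{a\}})+\bs D(\one_{\{b\}})-\bs D(\one_{\{a,b\}})$.

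\begin{theorem}\label{t2}
There is a universal $\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$, some family of wells $\mc E$ has the following properties.
\begin{enumerate}
\item[(i)] $\mu(\Delta)\le C\sqrt\epsilon$, and $\sum_a\mu(\mc E^a){\rm Var}_{\mu_a}(f)\le CD(f)/\lambda_{k+1}$ for every $f$.
\item[(ii)] $\lambda_j\le\bs\lambda_j\le(1+C\sqrt\epsilon)\lambda_j$ for every $1\le j\le k$.
\item[(iii)] For all disjoint $A,B\subset S$,
\[
\Cap(\mc E(A),\mc E(B))\le\Cap_{\bb G}(A,B)\le(1+C\sqrt\epsilon)\,\Cap(\mc E(A),\mc E(B)).
\]
\end{enumerate}
\end{theorem}

In the next two theorems $\epsilon\le\epsilon_0$, and $\mc E$ is the family constructed in the proof of Theorem \ref{t2}.

\smallskip\noindent{\bf C. Metastability.}
One reduced chain describes all the slow time scales at once.

\begin{theorem}\label{t3}
For every $t\ge0$,
\[
\|J^*P_tJ-\bs P_t\|\le C\sqrt\epsilon,\qquad \|P_t-J\bs P_tJ^*\|\le C\epsilon^{1/4}+e^{-\lambda_{k+1}t}.
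\]
Moreover, for $n\ge1$, $0=t_0\le\dots\le t_n$ and $\bs f_0,\dots,\bs f_n:S\to[-1,1]$,
\[
\Big|\,\mb E_\mu\Big[\prod_{i=0}^n(J\bs f_i)(X(t_i))\Big]-\sum_{a\in S}\bs\mu(a)\,\mb E_a\Big[\prod_{i=0}^n\bs f_i(\bs X(t_i))\Big]\Big|\le Cn^2\sqrt\epsilon\,\|\bs f_0\|\,\|\bs f_n\|.
\]
\end{theorem}

\smallskip\noindent{\bf D. The exit from a well.}
The next estimate holds for each well, however small its weight. Let $\tau_a$ be the hitting time of $\breve{\mc E}^a$, and $\zeta_a$ the time spent in $\mc E^a$ before $\tau_a$. Write $\bs r(a,B)=\sum_{b\in B}\bs r(a,b)$ and $\bs r(a)=\bs r(a,S\setminus\{a\})$.

\begin{theorem}\label{t4}
For every $a\in S$, $B\subset S\setminus\{a\}$ and $t\ge0$,
\[
\Big|\,\mb P_{\mu_a}\big[\zeta_a>t,\ X(\tau_a)\in\mc E(B)\big]-e^{-\bs r(a)t}\,\frac{\bs r(a,B)}{\bs r(a)}\Big|\le C\epsilon^{1/4}.
\]
\end{theorem}

\smallskip\noindent{\bf E. Non-reversible chains.}
Let $0=s_1<s_2\le\cdots$ be the singular values of $L$ in $L^2(\mu)$. Chatterjee \cite{ch} showed that $s_2$ governs the convergence of time averages. The resolvent $\mc R_\beta=(1-\beta L)^{-1}$ is the transition matrix at an independent exponential time of mean $\beta$. The relation $\mc R_\beta\approx Q_{\mc E}$ says that at this time the chain has equilibrated in its well and has not left it.

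\begin{theorem}\label{t5}
For every irreducible chain, reversible or not, and every $2\le k<|\Xi|$,
\[
\frac12\Big(\frac{s_k}{s_{k+1}}\Big)^{1/2}\le\inf_{\beta>0,\ \mc E}\|\mc R_\beta-Q_{\mc E}\|\le C\Big(\frac{s_k}{s_{k+1}}\Big)^{1/4},
\]
where $\mc E$ ranges over the families of $k$ wells.
\end{theorem}

\smallskip\noindent{\bf F. Potential fields.}
Let $F:[0,1]^d\to\bb R$ be continuous, let $\Xi_N=[0,1]^d\cap N^{-1}\bb Z^d$, and let $F_N:\Xi_N\to\bb R$ satisfy $\max|F_N-F|\to0$. Consider the walk of \cite{lmt}, with nearest-neighbor rates $e^{-(N/2)[F_N(y)-F_N(x)]}$. Let $\Gamma(x,y)$ be the infimum, over continuous paths from $x$ to $y$, of the maximum of $F$ on the path. Call a set \emph{$\theta$-separated} if $\Gamma(x,y)>\max\{F(x),F(y)\}+\theta$ for any two distinct points of it. For $\theta>0$, uniform continuity shows that such sets have a finite maximal cardinality $k(\theta)$.

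\begin{proposition}\label{p0}
If $\theta>0$ and $k=k(\theta)\ge2$, there is $\delta>0$ such that $\epsilon\le e^{-\delta N}$ for large $N$. Hence Theorems \ref{t2}--\ref{t4} hold with exponentially small errors.
\end{proposition}

We close with two comments on optimality. First, the threshold $10^{-8}$ has not been optimized, but some threshold is needed in Proposition \ref{p1} below. For the walk on $\{0,1\}^n$ and $k=n+1$ one has $\epsilon=1/2$. Among $k$ disjointly supported functions, one has a support of measure at most $1/k$. By the logarithmic Sobolev inequality, its Rayleigh quotient is at least $(\lambda_k/2)\log k$.

Second, the order $\sqrt\epsilon$ in Theorem \ref{t2}(ii) cannot be improved by any choice of wells. Take $k=2$ and the walk on $\{-2n,\dots,2n\}$ whose steps away from $0$ have rate $2$ and whose steps towards $0$ have rate $1$. Then $\mu(x)\propto2^{|x|}$ and $\epsilon\le C4^{-n}$. Let $\kappa=\Cap(\{-2n\},\{2n\})$. Testing with the equilibrium potential gives $\lambda_2\le4\kappa(1+Cn4^{-n})$. For any two wells,
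\[
\bs\lambda_2\ge\frac{4\,\Cap(\mc E^1,\mc E^2)}{1-\mu(\Delta)},\qquad\Cap(\mc E^1,\mc E^2)\ge\kappa.
\]
If $n\in\Delta$, then $\mu(\Delta)\ge2^{-n}/C$. Otherwise $\Cap(\mc E^1,\mc E^2)\ge\Cap(\{-2n\},\{n\})\ge\kappa(1+2^{-n}/C)$. In both cases $\bs\lambda_2/\lambda_2\ge1+\sqrt\epsilon/C$ for large $n$.

Section \ref{s3} contains the main construction, from which Theorem \ref{t1} is deduced in Section \ref{s4}. In Section \ref{s5} we trim the wells and estimate the energy inside them. Sections \ref{s6}--\ref{s8} prove the remaining statements.

\section{Functions with disjoint supports}\label{s3}

\begin{proposition}\label{p1}
If $\epsilon\le10^{-8}$, there are nonnegative functions $u_1,\dots,u_k$ with disjoint supports such that $\|u_a\|=1$ and $D(u_a)\le6\lambda_k$.
\end{proposition}

By a change of time unit we assume, until the end of Section \ref{s7}, that $\lambda_{k+1}=1$. Then $\lambda_k=\epsilon$, and for every $f$,
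\begin{equation}\label{e2}
\|f-\Pi f\|^2\le D(f),\qquad D(\Pi f)\le\epsilon\|\Pi f\|^2.
\end{equation}
If the functions $f_j$ have disjoint supports, at most two of them vary along a given edge. Hence
\begin{equation}\label{e3}
D\Big(\sum_jf_j\Big)\le2\sum_jD(f_j).
\end{equation}

Call an integer $m$ \emph{admissible} if there are $m$ nonnegative functions with disjoint supports, norm $1$ and Dirichlet form at most $6\epsilon$. We use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{kkm} in the following form. Let $K_1,\dots,K_m$ be closed subsets of the simplex $\{p\in\bb R_+^m:\sum p_j=1\}$. If each $p$ belongs to some $K_j$ with $p_j>0$, then $\bigcap_jK_j\ne\varnothing$.

\begin{lemma}\label{l1}
Let $m\ge2$. Suppose that there are functions $g_1,\dots,g_m$ of norm $1$ and disjoint sets $A_1,\dots,A_m$ such that $D(g_j)\le1/100$ and $\|g_j\one_{A_j^c}\|\le1/10$. Then $m$ is admissible.
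\end{lemma}

\begin{proof}
By \eqref{e2}, $\|g_j-\Pi g_j\|\le1/10$. The functions $w_j=|\Pi g_j|/\|\Pi g_j\|$ therefore satisfy
\[
\|w_j\|=1,\qquad D(w_j)\le\epsilon,\qquad\|w_j\one_{A_j^c}\|\le2/9\le1/4.
\]

Define $\Phi:\bb R_+^m\to\bb R_+^m$ by $\Phi_j(z)=(z_j-\max_{i\ne j}z_i)^+$. The vector $\Phi(z)$ has at most one nonzero coordinate, and $\Phi$ fixes all vectors with this property. The map $\Phi$ is continuous. On the cone where $z_j$ and $z_i$ are the largest and second largest coordinates, it equals $(z_j-z_i)e_j$. It is thus $\sqrt2$-Lipschitz for the Euclidean norm.

For $p$ in the simplex, let $z_j=\sqrt{p_j}\,w_j$ and $v_j(x)=\Phi_j(z(x))$. The functions $v_j$ have disjoint supports and depend continuously on $p$. Also, $v_j=0$ if $p_j=0$. The Lipschitz bound, applied on each edge, gives
\[
\sum_jD(v_j)\le2\sum_jp_jD(w_j)\le2\epsilon.
\]
Let $z'_j=z_j\one_{A_j}$. Then $\Phi(z')=z'$. In $L^2(\mu;\bb R^m)$ we have $\|z-z'\|^2\le1/16$ and $\|z'\|^2\ge15/16$. Hence
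\[
\|v\|\ge\|z'\|-\sqrt2\,\|z-z'\|\ge(\sqrt{15}-\sqrt2)/4,
\]
so that $\sum_j\|v_j\|^2\ge3/8$. It follows that $\sum_j\{6\epsilon\|v_j\|^2-D(v_j)\}\ge\epsilon/4$ for every $p$.

Consider the closed sets
\[
K_j=\big\{p:\ 6\epsilon\|v_j\|^2-D(v_j)\ge\epsilon/(4m)\big\}.
\]
Each $p$ belongs to some $K_j$, and then $p_j>0$ because $v_j\neq0$. So these sets have a common point. At this point every $v_j$ is nonzero and satisfies $D(v_j)\le6\epsilon\|v_j\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The constant function shows that $1$ is admissible. Let $m<k$ be admissible, with functions $u_j$ and supports $A_j$. We show that $m+1$ is admissible.

Since $\dim V>m$, there is $f\in V$ of norm $1$ orthogonal to all the $u_j$. On $A_j$, consider the function $q=f/u_j$ and the probability $\nu_j=u_j^2\mu$. Let
\[
a_j=\min\{s:\nu_j(q\le s)\ge\tfrac1{200}\},\qquad b_j=\max\{s:\nu_j(q\ge s)\ge\tfrac1{200}\}.
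\]
Then $a_j\le b_j$. Set $m_j=(a_j+b_j)/2$, $t_j=(b_j-a_j)/2$ and $g=f-\sum_jm_ju_j$. By orthogonality and \eqref{e3},
\[
\|g\|^2=1+\sum_jm_j^2,\qquad D(g)\le2\epsilon+24\epsilon\sum_jm_j^2\le24\epsilon\|g\|^2.
\]

\smallskip\noindent{\bf Case 1: $\sum_jt_j^2\le\|g\|^2/100$.} In this case $g$ provides a new function. Let $B_j=\{x\in A_j:a_j\le q(x)\le b_j\}$. Then $\|u_j\one_{B_j^c}\|^2\le1/100$. Since $|g|\le t_ju_j$ on $B_j$, we also have $\|g\one_{\cup_jB_j}\|^2\le\|g\|^2/100$. Lemma \ref{l1} applies to $u_1,\dots,u_m,g/\|g\|$ and the sets $B_1,\dots,B_m,(\bigcup_jB_j)^c$.

\smallskip\noindent{\bf Case 2: $\sum_jt_j^2>\|g\|^2/100$.} In this case one of the $u_j$ splits. Let $u_j^\pm=\min\{g^\pm,t_ju_j\}$, where $g^\pm$ are the positive and negative parts of $g$. These two functions have disjoint supports contained in $A_j$. They equal $t_ju_j$ on $\{q\ge b_j\}$ and on $\{q\le a_j\}$, respectively. Hence $\|u_j^\pm\|^2\ge t_j^2/200$.

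Along an edge, the squared increment of $u_j^\pm$ is at most the sum of those of $g^\pm$ and $t_ju_j$. It vanishes unless the edge meets $A_j$, which happens for at most two indices $j$. As $D(g^+)+D(g^-)\le D(g)$,
\[
\sum_j\{D(u_j^+)+D(u_j^-)\}\le2D(g)+12\epsilon\sum_jt_j^2\le4812\,\epsilon\sum_jt_j^2.
\]
Thus some $j$ with $t_j>0$ satisfies, for both signs,
\[
D(u_j^\pm)\le4812\,\epsilon\,t_j^2\le10^6\epsilon\,\|u_j^\pm\|^2\le\|u_j^\pm\|^2/100.
\]
Replace $u_j$ by the two functions $u_j^\pm/\|u_j^\pm\|$, and apply Lemma \ref{l1} with the supports as sets.
\end{proof}

Corollary \ref{c1} follows from Cheeger's inequality in its Dirichlet form (see \cite{lot}): if the holding rates are at most $1$, the support of a function $u$ of norm $1$ contains a nonempty set $A$ with $\sum_{x\in A,\,y\notin A}c(x,y)\le\sqrt{2D(u)}\,\mu(A)$.

\section{Proof of Theorem \ref{t1}}\label{s4}

For any family of wells, $\bs\mu(a)\bs r(a)=\Cap(\mc E^a,\breve{\mc E}^a)$. Therefore
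\begin{equation}\label{e4}
\bs D(\bs f)\le2\alpha(\mc E)\|\bs f\|^2.
\end{equation}
Since $\|H\bs f\|\ge\|\bs f\|$, the min-max principle and \eqref{e1} give
\begin{equation}\label{e5}
\lambda_j\le\bs\lambda_j\le2\alpha(\mc E),\qquad 1\le j\le k.
\end{equation}
The kernel of $Q_{\mc E}$ has codimension $k$, whence $\gamma(\mc E)\le\lambda_{k+1}$. This proves the first assertion.

For the converse we need two elementary facts. If $P$ and $P'$ are orthogonal projections of the same finite rank, then
\begin{equation}\label{e6}
\|P-P'\|=\|(1-P)P'\|=\|(1-P')P\|,
\end{equation}
since each is the sine of the largest principal angle between the ranges. Next, if $P$ is an orthogonal projection with $\|\Pi-P\|\le1/10$, then
\begin{equation}\label{e7}
\|Pf\|^2\le\|f\|^2/2\quad\Longrightarrow\quad\|f\|^2\le3D(f).
\end{equation}
Indeed, $\|\Pi f\|^2\le(2^{-1/2}+1/10)^2\|f\|^2\le(2/3)\|f\|^2$, and \eqref{e2} applies.

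Let $u_a$ be the functions of Proposition \ref{p1}, and $P$ the projection on their span. By \eqref{e2}, \eqref{e3} and \eqref{e6}, $\|\Pi-P\|\le\sqrt{12\epsilon}$. Let $\ell_a>0$ be a median of $u_a$ under the probability $u_a^2\mu$, and define
\[
\mc G^a=\{u_a>\ell_a/2\}.
\]

Consider $f_1=(u_a-\ell_a)^+$ and $f_2=\min\{u_a,(\ell_a-u_a)^+\}$. Both are $1$-Lipschitz functions of $u_a$ and vanish outside its support. Each vanishes on a set of $u_a^2\mu$-measure at least $1/2$, so $\|Pf_i\|^2=\langle f_i,u_a\rangle^2\le\|f_i\|^2/2$. By \eqref{e7}, $\|f_i\|^2\le18\epsilon$. The two functions have disjoint supports, and their sum is $|u_a-\ell_a\one_{\mc G^a}|$. Hence
\begin{equation}\label{e8}
\|u_a-\ell_a\one_{\mc G^a}\|\le6\sqrt\epsilon.
\end{equation}
In particular $\mc G^a\neq\varnothing$ and $\ell_a^{-2}\le1.01\,\mu(\mc G^a)$.

The differences in \eqref{e8} have disjoint supports for distinct $a$. Thus $\|(1-Q_{\mc G})P\|\le6\sqrt\epsilon$, and $\|\Pi-Q_{\mc G}\|\le10\sqrt\epsilon$ by \eqref{e6}. If $Q_{\mc G}f=0$, then $D(f)\ge\|f\|^2-\|\Pi f\|^2\ge(1-100\epsilon)\|f\|^2$. Finally, the test function $\min\{2u_a/\ell_a,1\}$ gives $\Cap(\mc G^a,\breve{\mc G}^a)\le24\epsilon/\ell_a^2\le25\epsilon\,\mu(\mc G^a)$. \qed

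\smallskip
For later use, note that $\psi_a=\min\{(2u_a/\ell_a-1)^+,1\}$ vanishes outside $\mc G^a$ and satisfies $|\one_{\mc G^a}-\psi_a|\le2f_2/\ell_a$. Therefore
\begin{equation}\label{e9}
D(\psi_a)+\|\one_{\mc G^a}-\psi_a\|^2\le96\epsilon/\ell_a^2\le100\epsilon\,\mu(\mc G^a).
\end{equation}

\section{The energy inside a well}\label{s5}

The wells $\mc G^a$ need not satisfy Theorem \ref{t2}. A misplaced state of negligible weight may short-circuit a bottleneck, and so change the smallest eigenvalues of the network by a large factor. In this section we remove such states. From now on $\eta=\sqrt\epsilon$, and $\epsilon$ is smaller than a sufficiently small universal constant.

\begin{proposition}\label{p2}
There are sets $\mc E^a\subset\mc G^a$ with $\mu(\mc G^a\setminus\mc E^a)\le C\eta\,\mu(\mc G^a)$ and the following properties. For every $f$, $\sum_a\mu(\mc E^a){\rm Var}_{\mu_a}(f)\le CD(f)$. Moreover, for every $f$ there is a function $w$ such that $f-w$ is constant on each $\mc E^a$ and
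\[
D(w)\le C\eta\,D(f)+C\eta^{-1}\|Lf\|^2.
\]
\end{proposition}

Fix $a$ and write $G=\mc G^a$. Let $D_G$ be the part of the Dirichlet form carried by the edges with at least one endpoint in $G$. Note that $\sum_aD_{\mc G^a}\le2D$.

\subsection*{A potential adapted to the well}
Let $h$ minimize
\[
D(h)+\eta\sum_{x\in G}\mu(x)\min\{h(x)^2,1/4\}
\]
among the functions $h:\Xi\to[0,1]$ equal to $1$ outside $G$, and let $M=\{h\le1/2\}\subset G$. Testing with $1-\psi_a$ and using \eqref{e9}, we get
\begin{equation}\label{e10}
D(h)+\eta\|h\one_M\|^2+(\eta/4)\,\mu(G\setminus M)\le100\eta^2\mu(G).
\end{equation}

With $M$ frozen, the left-hand side is a quadratic functional. It dominates the original functional, agrees with it at $h$, and does not increase under truncation to $[0,1]$. Hence $h$ minimizes it among all real functions equal to $1$ outside $G$, and
\begin{equation}\label{e11}
Lh=\eta\,h\one_M\quad\text{on }G.
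\end{equation}
If $h$ vanished at a point, it would vanish at its neighbors, and then everywhere. As $G\ne\Xi$, we conclude that $h>0$.

Multiplying \eqref{e11} by $1-h$ gives $D(h)+\eta\|h\one_M\|^2=\eta\,\mu(h\one_M)$. By \eqref{e10},
\begin{equation}\label{e12}
\mu(h\one_M)\le100\eta\,\mu(G),\qquad\mu(G\setminus M)\le400\eta\,\mu(G).
\end{equation}

\subsection*{The cable graph}
To have a chain rule, we use the standard device of replacing each edge $\{x,y\}$ by a segment of length $1/c(x,y)$. Functions on $\Xi$ are extended affinely to the segments. Integrals are taken with respect to length, and a prime denotes the derivative along a segment. Let $u$ be affine on each segment, and let $v$ be continuous and piecewise smooth. Then
\begin{equation}\label{e13}
D(v|_\Xi)\le\int(v')^2,\qquad\int u'v'=-\langle Lu,v\rangle.
\end{equation}
For $g:\Xi\to\bb R$ and $0<s\le1$, set
\[
I_g(s)=\int_{\{h<s\}}(g')^2\le D_G(g),\qquad\chi_s=\min\{1,2(1-h/s)^+\}.
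\]
The cut-off $\chi_s$ equals $1$ on $\{h\le s/2\}$ and vanishes at the vertices outside $G$.

\begin{asser}\label{a1}
For every $g$ and $0<s\le1$, $D(\chi_sg)\le34I_g(s)+4\eta\|g\one_M\|^2$.
\end{asser}

\begin{proof}
Let $Y=\int_{\{h<s\}}g^2(h')^2$. Apply \eqref{e13} with $u=h$ and $v=g^2(s-h)^+$. Since $v$ vanishes at the vertices outside $G$, \eqref{e11} gives
\[
Y=2\int(s-h)^+gg'h'+\eta\,\mu\big(h(s-h)^+g^2\one_M\big)\le2s\sqrt{YI_g(s)}+\frac{\eta s^2}4\|g\one_M\|^2.
\]
Hence $Y\le4s^2I_g(s)+(\eta s^2/2)\|g\one_M\|^2$. To conclude, note that $\int((\chi_sg)')^2\le2I_g(s)+8Y/s^2$.
\end{proof}

\begin{asser}\label{a2}
If $m$ is a median of $f$ under $\mu(\,\cdot\,|\,G)$, then $\|(f-m)\one_M\|^2\le CD_G(f)$.
\end{asser}

\begin{proof}
Let $g$ be one of the two functions $(f-m)^\pm$ on $\Xi$. The support of $\chi_1g$ is a subset of $G$ of measure at most $\mu(G)/2$. Thus $\|Q_{\mc G}(\chi_1g)\|^2\le\|\chi_1g\|^2/2$. Since $\chi_1=1$ on $M$, \eqref{e7} and Assertion \ref{a1} give
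\[
\|g\one_M\|^2\le3D(\chi_1g)\le102D_G(g)+12\eta\|g\one_M\|^2.
\]
Absorb the last term and add the two resulting estimates.
\end{proof}

The next assertion says that a nearly harmonic function has little energy where $h$ is small.

\begin{asser}\label{a3}
For every $f$ and $0<s<1/2$,
\[
I_f(s)\le(2s+C\eta)D_G(f)+\eta^{-1}\|\one_GLf\|^2.
\]
\end{asser}

\begin{proof}
Let $g=f-m$, with $m$ as in Assertion \ref{a2}, and write $I=I_f=I_g$. Suppose first that $s$ is not a value of $h$ at a vertex. Then $Z=\{h=s\}$ is a finite set of interior points of segments. Orient these segments so that $h'>0$. We have
\[
\frac{dI}{ds}(s)=\sum_Z\frac{(g')^2}{h'}.
\]
For $u$ and $v$ as in \eqref{e13}, integration by parts gives
\[
\int_{\{h<s\}}u'v'=\sum_Zu'v-\mu\big(\one_{\{h<s\}}\,v\,Lu\big).
\]
The vertices of $\{h<s\}$ belong to $M$. The choice $u=v=g$ therefore yields
\[
I(s)\le\sum_Zgg'+\|g\one_M\|\,\|\one_GLf\|.
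\]
Now take $u=h$ and $v=g^2/h$. Since $h'(g^2/h)'\le(g')^2$, \eqref{e11} yields
\[
\frac1s\sum_Zg^2h'\le I(s)+\eta\|g\one_M\|^2.
\]
As $2gg'\le g^2h'/s+s(g')^2/h'$, these bounds combine into
\[
I(s)-K\le s\,\frac{dI}{ds}(s),\qquad K=\eta\|g\one_M\|^2+2\|g\one_M\|\,\|\one_GLf\|.
\]

Thus $(I(s)-K)/s$ has a nonnegative derivative outside a finite set. At the exceptional points $I$ can only jump upwards, so this ratio is nondecreasing on $(0,1/2)$. Comparing with $s\uparrow1/2$, we obtain $I(s)\le K+2sD_G(f)$. Finally, $K\le2\eta\|g\one_M\|^2+\eta^{-1}\|\one_GLf\|^2$, and Assertion \ref{a2} bounds the first term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $\delta=400\eta$, which we may assume smaller than $1/8$, and define
\[
\mc E^a=\{x\in\Xi:h(x)\le2\delta\}\subset M.
\]
By \eqref{e12} and Markov's inequality, $\mu(G\cap\{h>\delta\})\le\mu(G)/2$. So $0$ is a median, on $G$, of the function $g=\min\{(h-\delta)^+,\delta\}$. This is a nondecreasing $1$-Lipschitz function of $h$, and it equals $\delta$ outside $G$. By \eqref{e11} and \eqref{e12},
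\[
D(g)\le\langle Lh,\delta-g\rangle\le\eta\delta\,\mu(h\one_M)\le C\eta^3\mu(G).
\]
Since $g=\delta$ on $M\setminus\mc E^a$, Assertion \ref{a2} gives $\mu(M\setminus\mc E^a)\le C\eta\,\mu(G)$. Together with \eqref{e12}, this is the bound on $\mu(\mc G^a\setminus\mc E^a)$. The bound on the variances follows by summing Assertion \ref{a2} over $a$.

Given $f$, let $m_a$ be a median of $f$ on $\mc G^a$, and let $w_a=\chi_{4\delta}\,(f-m_a)$, with the cut-off of the well $a$. This function vanishes outside $\mc G^a$ and equals $f-m_a$ on $\mc E^a$. By the three assertions,
\[
D(w_a)\le C\eta\,D_{\mc G^a}(f)+C\eta^{-1}\|\one_{\mc G^a}Lf\|^2.
\]
By \eqref{e3}, $w=\sum_aw_a$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

Let $\mc E$ be the family of Proposition \ref{p2}, and write $Q=Q_{\mc E}$. We have $(1-Q)\one_{\mc G^a}=\one_{\mc G^a\setminus\mc E^a}$, and these functions have disjoint supports. Hence $\|Q-Q_{\mc G}\|^2\le C\eta$ by \eqref{e6}. Capacities are monotone in the sets, so $\alpha(\mc E)\le C\epsilon$. By Theorem \ref{t1} and \eqref{e4},
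\begin{equation}\label{e14}
\|\Pi-Q\|^2\le C\eta,\qquad\bs D(\bs f)\le C\eta^2\|\bs f\|^2.
\end{equation}
Since $\mu(\Delta)=\|(\Pi-Q)1\|^2$, part (i) is proved. The other parts rest on the following lemma.

\begin{lemma}\label{l2}
The map $\Theta=\Pi H$ is a bijection from $L^2(\bs\mu)$ onto $V$. It satisfies
\begin{equation}\label{e15}
\|\Theta-\Pi J\|\le C\eta,\qquad\|\Theta^*\Theta-1\|\le C\eta,
\end{equation}
and, for every $\bs f$,
\begin{equation}\label{e16}
(1-C\eta)\bs D(\bs f)\le D(\Theta\bs f)\le\bs D(\bs f).
\end{equation}
\end{lemma}

\begin{proof}
Since $QH=J$, \eqref{e2} and \eqref{e14} give
\[
\|(H-J)\bs f\|\le\|(1-\Pi)H\bs f\|+\|\Pi-Q\|\,\|H\bs f\|\le C\sqrt\eta\,\|H\bs f\|.
\]
It follows that $\|H\|\le2$ and $\|H-J\|\le C\sqrt\eta$. As $Q(H-J)=0$, we have $\Theta-\Pi J=(\Pi-Q)(H-J)$, whose norm is at most $C\eta$. Also, $\|1-J^*\Pi J\|=\|(1-\Pi)J\|^2\le C\eta$. This proves \eqref{e15}. In particular $\Theta$ is injective, hence onto $V$.

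Let $f\in V$, so that $\|Lf\|^2\le\eta^2D(f)$. Proposition \ref{p2} provides $w$ with $D(w)\le C\eta D(f)$, and $\bs g$ such that $v=f-w-H\bs g$ vanishes on the wells. By harmonicity, $D(H\bs g,v)=0$, where $D(\cdot,\cdot)$ is the bilinear form. By \eqref{e7}, $\|v\|^2\le3D(v)$. Hence
\[
D(v)=D(f,v)-D(w,v)\le\big(\sqrt3\,\|Lf\|+D(w)^{1/2}\big)D(v)^{1/2}.
\]
Thus $D(v)\le C\eta D(f)$, and $D(f-H\bs g)\le C\eta D(f)$.

Consider now the functions modulo constants, with scalar product $D(\cdot,\cdot)$. In this space, $V$ and the range of $H$ both have dimension $k-1$, and $\Pi$ is still the orthogonal projection on $V$. We have shown that each unit vector of the first subspace is within $C\sqrt\eta$ of the second. By \eqref{e6} the roles can be exchanged:
\[
D\big((1-\Pi)H\bs f\big)\le C\eta\,D(H\bs f)\quad\text{for all }\bs f.
\]
Pythagoras' theorem and \eqref{e1} give \eqref{e16}.
\end{proof}

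By the lemma and the min-max principle in $V$, $\lambda_j\ge(1-C\eta)\bs\lambda_j$ for $j\le k$. With \eqref{e5}, this proves (ii).

\begin{lemma}\label{l3}
For every $g:\Xi\to\bb R$, $\bs D(J^*g)\le(1+C\eta)D(g)$.
\end{lemma}

\begin{proof}
Let $\bs f=\Theta^{-1}\Pi g$ and $v=g-H\bs f$. By \eqref{e16}, $\bs D(\bs f)\le(1+C\eta)D(g)$. Since $\Pi v=0$, we have $\|v\|^2\le D(v)\le CD(g)$. By \eqref{e14}, $\bs D(J^*v)\le C\eta^2D(g)$. As $J^*g=\bs f+J^*v$, the triangle inequality for $\bs D^{1/2}$ concludes the proof.
\end{proof}

The first inequality in (iii) follows by applying $H$ to the minimizer for $\Cap_{\bb G}(A,B)$. The second follows by applying Lemma \ref{l3} to the minimizer for $\Cap(\mc E(A),\mc E(B))$. \qed

\section{Proofs of Theorems \ref{t3} and \ref{t4}}\label{s7}

\begin{lemma}\label{l4}
For every $t\ge0$, $\|P_t\Theta-\Theta\bs P_t\|\le C\eta$.
\end{lemma}

\begin{proof}
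Let $-\bb B$ be the generator of the reduced chain. Set $\bb M=\Theta^*\Theta$, $\bb K=-\Theta^*L\Theta$ and $\bb A=\bb M^{-1}\bb K$. Since $V$ is invariant under $L$, $P_t\Theta=\Theta e^{-t\bb A}$.

Let $z\neq0$ be a complex number with $|\arg z|\le3\pi/4$, and let $\bb W=(|z|+\bb B)^{1/2}$. The spectral theorem gives $\|\bb W(z+\bb B)^{-1}\bb W\|\le3$. By \eqref{e15} and \eqref{e16},
\[
\big\|\bb W^{-1}\{z(\bb M-1)+\bb K-\bb B\}\bb W^{-1}\big\|\le C\eta.
\]
A Neumann series then shows that $\|\bb W\{(z\bb M+\bb K)^{-1}-(z+\bb B)^{-1}\}\bb W\|\le C\eta$. Since $(z+\bb A)^{-1}=(z\bb M+\bb K)^{-1}\bb M$ and $\|\bb W^{-1}\|^2\le1/|z|$,
\[
\|(z+\bb A)^{-1}-(z+\bb B)^{-1}\|\le C\eta/|z|.
\]

The spectra of $\bb A$ and $\bb B$ lie in $[0,\infty)$. For $t>0$, multiply the difference of the resolvents by $e^{tz}/(2\pi i)$ and integrate along the boundary of $\{|z|\ge1/t,\ |\arg z|\le3\pi/4\}$. The result is $e^{-t\bb A}-e^{-t\bb B}$. The integral of $|e^{tz}|/|z|$ along this contour is finite and does not depend on $t$, which proves the lemma.
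\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Below, $O(\cdot)$ refers to the operator norm, with universal constants. Recall that $P_t$ commutes with $\Pi$ and that $\|(1-\Pi)J\|^2\le C\eta$. By \eqref{e15} and Lemma \ref{l4},
\[
J^*P_tJ=(\Pi J)^*P_t\,\Pi J+O(\eta)=\Theta^*P_t\Theta+O(\eta)=\bs P_t+O(\eta).
\]
Next, $\Theta=J+O(\sqrt\eta)$ and $\Pi=\Theta J^*+O(\sqrt\eta)$. Hence $P_t\Pi=J\bs P_tJ^*+O(\sqrt\eta)$. Since $\|P_t(1-\Pi)\|\le e^{-t}$, the second estimate follows.

For the last one, let $T_i$ be the multiplication by $J\bs f_i$ if $1\le i<n$, and let $T_n=1$. Set $B_i=P_{t_i-t_{i-1}}T_i$. The first expectation in the statement equals $\langle\bs f_0,J^*B_1\cdots B_nJ\bs f_n\rangle$.

The $T_i$ are contractions which commute with $Q$. By \eqref{e14}, the commutator of $B_i$ and $Q$ is $O(\sqrt\eta)$. Therefore
\[
\|J^*B_i(1-Q)\|\le C\sqrt\eta,\qquad\|(1-Q)B_{i+1}\cdots B_nJ\|\le Cn\sqrt\eta.
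\]
Inserting $Q=JJ^*$ after $B_1$, then after $B_2$, and so on, we obtain
\[
J^*B_1\cdots B_nJ=(J^*B_1J)\cdots(J^*B_nJ)+O(n^2\eta).
\]
For $i<n$ we have $T_iJ\bs g=J(\bs f_i\bs g)$. By the first estimate, each factor on the right can thus be replaced by its analogue for the reduced chain, at a cost $O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
In this proof, scalar products are those of $L^2(\mu_a)$, and $r=\bs r(a)$. Let $-A$ be the generator of the trace process killed when it leaves $\mc E^a$. The operator $A$ is self-adjoint and positive definite. For $x\in\mc E^a$, let $\kappa(x)=\sum_{y\in\mc E(B)}R^{\rm T}(x,y)$. Then
\[
\langle1,A1\rangle=r,\qquad\mu_a(\kappa)=\bs r(a,B),\qquad\mu_a(\kappa f^2)\le\langle f,Af\rangle.
\]

Given $f$ on $\mc E^a$, extend it by $0$ on $\breve{\mc E}^a$ and harmonically in $\Delta$. Lemma \ref{l3} applied to this extension gives $r\,\mu_a(f)^2\le(1+C\eta)\langle f,Af\rangle$. The choice $f=A^{-1}1$ yields
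\begin{equation}\label{e17}
r\,\langle1,A^{-1}1\rangle\le1+C\eta.
\end{equation}

The probability in the statement equals $\int_t^\infty\langle1,e^{-sA}\kappa\rangle\,ds=\langle A^{-1}e^{-tA}1,\kappa\rangle$. We therefore have to bound $r^{-1}\langle w,\kappa\rangle$, where $w=rA^{-1}e^{-tA}1-e^{-rt}$. By Schwarz's inequality, its square is at most $r^{-1}\langle w,Aw\rangle$.

For $s>0$, $s\neq r$, the ratio $(re^{-st}-se^{-rt})/(r-s)$ lies in $[0,1]$. Indeed, it is the probability that a sum of independent exponential variables with rates $r$ and $s$ exceeds $t$. Let $\sigma$ be the spectral measure of $A$ associated to the function $1$. Then
\[
\langle w,Aw\rangle=\int\frac{(re^{-st}-se^{-rt})^2}{s}\,\sigma(ds)\le\int\frac{(r-s)^2}s\,\sigma(ds)=r^2\langle1,A^{-1}1\rangle-r.
\]
By \eqref{e17} this is at most $C\eta r$, which completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{t5} and Proposition \ref{p0}}\label{s8}

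\begin{proof}[Proof of Theorem \ref{t5}]
The operator $\mc R=\mc R_\beta$ and its adjoint are Markov matrices with positive entries which preserve $\mu$. Hence they are contractions. Moreover, $\mc R-1=\beta L\mc R=\beta\mc RL$.

For the lower bound, we may suppose that $\rho=\|\mc R-Q_{\mc E}\|\le1/2$. If $f$ is in the range of $Q_{\mc E}$ and $g=\mc Rf$, then $\|g\|\ge\|f\|/2$ and $\beta\|Lg\|=\|\mc Rf-f\|\le\rho\|f\|$. These functions $g$ form a space of dimension $k$, so $\beta s_k\le2\rho$. If $Q_{\mc E}g=0$, then
\[
g=(1-Q_{\mc E})(\mc R-Q_{\mc E})(g-\beta Lg),
\]
whence $\|g\|\le2\rho\beta\|Lg\|$. Thus $2\rho\beta s_{k+1}\ge1$, and $s_k/s_{k+1}\le4\rho^2$.

For the upper bound, let $\delta=(s_k/s_{k+1})^{1/2}$ and $\beta=(s_ks_{k+1})^{-1/2}$. Since $\|\mc R-Q_{\mc E}\|\le2$ always holds, we may assume that $\delta$ is small. Let $P$ be the projection on the span of the first $k$ eigenfunctions of $L^*L$. Then
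\[
\|(\mc R-1)P\|\le\beta s_k=\delta,\qquad\|(1-P)\mc R\|\le\|L\mc R\|/s_{k+1}\le2\delta.
\]

The operator $(\mc R+\mc R^*)/2-1$ generates an irreducible reversible chain, with Dirichlet form $D'(f)=\langle f,(1-\mc R)f\rangle$. We have $D'(f)\le\delta\|f\|^2$ on the range of $P$, and $D'(f)\ge(1-2\delta)\|f\|^2$ on its kernel. The eigenvalues of this chain therefore satisfy $\lambda'_k\le\delta$ and $\lambda'_{k+1}\ge1/2$. Let $\Pi'$ be the projection on its first $k$ eigenfunctions. Theorem \ref{t1} provides wells $\mc G$ with $\|\Pi'-Q_{\mc G}\|\le C\sqrt\delta$.

For $f$ in the range of $P$, both $\|(1-\Pi')f\|^2$ and $\|(\mc R^*-1)f\|^2$ are at most $2D'(f)\le2\delta\|f\|^2$. Hence $\|P-\Pi'\|$ and $\|P(\mc R-1)\|$ are at most $\sqrt{2\delta}$. As $\mc R-P=P(\mc R-1)+(1-P)\mc R$, we conclude that $\|\mc R-Q_{\mc G}\|\le C\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p0}]
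This is the classical path estimate. The stationary measure is $\mu(x)=Z_N^{-1}e^{-NF_N(x)}$. Uniformly over the edges, $c(x,y)=Z_N^{-1}e^{-N[F(x)+o(1)]}$.

Take a $\theta$-separated set $\{x_1,\dots,x_k\}$. It is $(\theta+3\delta)$-separated for some $\delta>0$. Let $B_a$ be the connected component of $\{x\in\Xi_N:F(x)\le F(x_a)+\theta+2\delta\}$ which contains a lattice point nearest to $x_a$. For large $N$ these sets are disjoint, and $D(\one_{B_a})\le e^{-N[\theta+2\delta-o(1)]}\mu(B_a)$. By \eqref{e3}, $\lambda_k\le e^{-N[\theta+2\delta-o(1)]}$.

Now scan $\Xi_N$ in order of increasing $F$, and keep a point whenever the kept set remains $\theta$-separated. At most $k$ points are kept. For each other point $x$ there is a kept point $y$ with $\Gamma(x,y)\le F(x)+\theta$. By uniform continuity, $x$ and $y$ are joined by a self-avoiding lattice path on which $F\le F(x)+\theta+o(1)$. If $f$ vanishes at the kept points, Schwarz's inequality along this path gives
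\[
\mu(x)f(x)^2\le|\Xi_N|\,e^{N[\theta+o(1)]}D(f).
\]
Summing over $x$, we get $\lambda_{k+1}\ge e^{-N[\theta+o(1)]}$. The two bounds prove the proposition.
\end{proof}

\end{document}
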